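\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\ensuremath{\left\{#1 \right\}}}

\begin{document}

\title{\textbf{Havel's Problem for Forests, Signed Graphs, and Lists}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Havel, Dvo\v{r}\'{a}k, Kr\'{a}l', and Thomas proved that a planar graph is $3$-colorable if its triangles are far enough apart.
We show that their theorem has no analogue for either of two stronger properties for which the analogue of the Gr\"{o}tzsch Theorem is an open problem.
For every $d$, we construct a planar graph with only four triangles, pairwise at distance at least $d$,
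which has no partition into an independent set and a forest, and which has a signature admitting no $3$-coloring.
Both properties remain NP-complete to decide, however distant the triangles are.
It follows that, among $3$-colorings of graphs with edges labeled by permutations, only the ordinary one gives a positive answer to Havel's question.
The answer is also negative for lists taken from four colors.
Finally, we prove that the conjecture on partitioning triangle-free planar graphs into an independent set and a forest
is equivalent to its versions with one triangle and with a precolored face of length at most $5$.
\end{abstract}

\section{Introduction}

By the theorem of Gr\"{o}tzsch~\cite{Gro59}, three colors suffice for a proper coloring of any planar graph without triangles.
This theorem is remarkably stable.
It remains true in the presence of three triangles~\cite{Aks74,Gru63},
and one may prescribe the colors of two non-adjacent vertices or of a face of length at most $5$ (see~\cite{BorKosLidYan14}).
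La, Lu\v{z}ar, and \v{S}torgel combined the two kinds of extension.

\begin{theorem}[\cite{LaLuzSto21}]
	\label{thm:lls}
	In a plane graph with at most one triangle, every $3$-coloring of two non-adjacent vertices,
	and every $3$-coloring of a face of length at most $4$, extends to the whole graph.
\end{theorem}

The strongest form of this stability says that any number of local defects is harmless as long as they are far from each other.
Havel~\cite{Hav69} asked in 1969 whether this holds for triangles, and the question was settled by Dvo\v{r}\'{a}k, Kr\'{a}l', and Thomas.
The corresponding result for precolored vertices is due to Dvo\v{r}\'{a}k and Lidick\'{y}.

\begin{theorem}[\cite{DvoKraTom21}]
	\label{thm:havel}
	There is a constant $d$ such that every planar graph whose triangles are pairwise at distance at least $d$ is $3$-colorable.
\end{theorem}

\begin{theorem}[\cite{DvoLid17}]
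	\label{thm:dl}
	There is a constant $d$ such that, in a triangle-free planar graph,
	every $3$-coloring of a set of vertices pairwise at distance at least $d$ extends to the whole graph.
\end{theorem}

Another line of research keeps the hypothesis of the Gr\"{o}tzsch Theorem and asks for a stronger conclusion.
A {\em near-bipartition} of a graph is a partition $(I,F)$ of its vertices such that $I$ is independent and $F$ induces a forest;
a graph having one is {\em near-bipartite}.
Borodin and Glebov~\cite{BorGle01} showed that planar graphs of girth at least $5$ are near-bipartite.
The following conjecture is due to Raspaud and Wang, and to Kawarabayashi and Thomassen.

\begin{conjecture}[\cite{KawTho09,RasWan08}]
	\label{conj:nb}
	Every triangle-free planar graph is near-bipartite.
\end{conjecture}

Relaxations in which $I$ induces a forest of maximum degree at most $5$, $3$, and $2$ were proved in~\cite{DroMonPin17}, \cite{FegSam21}, and~\cite{LiuXu25}, respectively.
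Near-bipartitions are also tied to Havel's problem, as they were used in~\cite{KawTho09} to solve a special case of it.

Between near-bipartitions and $3$-colorings lie colorings of signed graphs~\cite{MacRasSko16,Zas82}.
A {\em signature} of $G$ is a mapping $\sigma \colon E(G) \to \set{+1,-1}$,
and a {\em $3$-coloring} of $(G,\sigma)$ is a mapping $\varphi \colon V(G) \to \set{-1,0,1}$ with $\varphi(u) \ne \sigma(uv)\varphi(v)$ for each edge $uv$.
A near-bipartite graph is $3$-colorable with every signature: use $0$ on $I$, and color the forest greedily with $\pm 1$.
Whether all triangle-free signed planar graphs are $3$-colorable is open as well (see~\cite{SteVog19}).

\bigskip
In this paper, we show that the two lines of research cannot be merged.
Havel's question has a negative answer for both stronger properties, and four triangles are enough to witness it.

\begin{theorem}
	\label{thm:main}
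	For every $d$, there is a planar graph $G$ of maximum degree $5$ with exactly four triangles, pairwise at distance at least $d$,
	and a signature $\sigma$ such that $(G,\sigma)$ is not $3$-colorable.
	In particular, $G$ is not near-bipartite.
\end{theorem}

Theorem~\ref{thm:main} leads to a complete answer in a more general setting~\cite{JinWonZhu18}.
Let $S$ be a non-empty set of permutations of three colors, closed under inverses.
A graph is {\em $S$-$3$-colorable} if, for every orientation and every choice of a label $\pi_{uv} \in S$ for each arc $uv$,
its vertices can be colored so that $\pi_{uv}(\varphi(u)) \ne \varphi(v)$ for each arc.
Ordinary colorings correspond to $S = \set{\mathrm{id}}$ and signed colorings to $S = \set{\mathrm{id},(12)}$.
Jiang, Liu, Yeh, and Zhu decided the analogue of the Gr\"{o}tzsch Theorem in all the other cases.

\begin{theorem}[\cite{JiaLiuYehZhu19}]
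	\label{thm:jlyz}
	If $S \neq \set{\mathrm{id}}$ and $S$ is not conjugate to $\set{\mathrm{id},(12)}$,
	then some triangle-free planar graph is not $S$-$3$-colorable.
\end{theorem}

For Havel's problem, no case remains open.

\begin{corollary}
	There is a constant $d$ such that all planar graphs with triangles pairwise at distance at least $d$ are $S$-$3$-colorable
	if and only if $S = \set{\mathrm{id}}$.
\end{corollary}
\begin{proof}
	Conjugating $S$ only renames the colors.
	So Theorem~\ref{thm:havel} covers $\set{\mathrm{id}}$, Theorem~\ref{thm:main} covers the conjugates of $\set{\mathrm{id},(12)}$,
	and Theorem~\ref{thm:jlyz} covers the rest.
\end{proof}

One could still hope for an efficient description of the exceptional graphs. The next result excludes this, unless $\mathrm{P} = \mathrm{NP}$.

\begin{theorem}
	\label{thm:np}
	For every fixed $d$, the following problems are NP-complete for planar graphs $G$ with triangles pairwise at distance at least $d$:
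	deciding whether $G$ is near-bipartite, and deciding whether $(G,\sigma)$ is $3$-colorable for a given signature $\sigma$.
\end{theorem}

The precoloring results, Theorems~\ref{thm:lls} and~\ref{thm:dl}, fail in the same way.

\begin{theorem}
	\label{thm:precolor}
	For every $d$, there exist
	\begin{itemize}
		\item[$(a)$] a signed plane graph with exactly one triangle, and a $4$-face at distance at least $d$ from it,
		such that two specified opposite vertices of the face are not both colored $0$ in any $3$-coloring;
		\item[$(b)$] a triangle-free signed planar graph with three vertices, pairwise at distance at least $d$,
		that are not all colored $0$ in any $3$-coloring.
	\end{itemize}
	In both cases, no near-bipartition has all the specified vertices in $I$.
\end{theorem}

We also consider list colorings.
Voigt~\cite{Voi95} showed that triangle-free planar graphs need not be $3$-choosable,
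while Dvo\v{r}\'{a}k~\cite{Dvo14} proved $3$-choosability of planar graphs in which all cycles of length at most $4$ are far apart.
Theorem~\ref{thm:havel} can be read as a statement about lists of size $3$ from a palette of three colors.
A single additional color makes it false.

\begin{theorem}
	\label{thm:lists}
	For every $d$, there is a planar graph with exactly $24$ triangles, pairwise at distance at least $d$,
	which is not colorable from some assignment of $3$-element subsets of $\set{1,2,3,4}$.
\end{theorem}

We stress that we do not settle Conjecture~\ref{conj:nb} or its signed relaxation.
In Section~\ref{sec:conclude}, we use our construction to show that the conjecture is equivalent to two apparently stronger statements.

\section{Preliminaries}
	\label{sec:prel}

All graphs are finite and simple.
The distance between two subgraphs is the length of a shortest path joining them.
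An edge $e$ of a signed graph is {\em positive} if $\sigma(e) = +1$, and {\em negative} otherwise.
We call a cycle {\em essential} if it has an odd number of positive edges.
A {\em transversal} is an independent set that meets every essential cycle.

\begin{lemma}
	\label{lem:trans}
	In any $3$-coloring of a signed graph, the vertices colored $0$ form a transversal.
	If $(I,F)$ is a near-bipartition, then $I$ is a transversal for every signature.
\end{lemma}
\begin{proof}
	No edge has both ends colored $0$.
	Along a cycle avoiding the color $0$, the color changes precisely on the positive edges, so their number is even.
	The second statement holds since $I$ meets all cycles.
\end{proof}

Note that a transversal of a signed graph restricts to a transversal of each of its subgraphs.

Our main tool is the following signed graph $H_k$, where $k \ge 2$.
It consists of
\begin{itemize}
	\item vertices $h_0,h_1,\dots,h_k$;
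	\item for $1 \le i \le k$, a path $a_ib_ic_i$ and the edges $a_ih_i$, $c_ih_i$, and $b_ih_{i-1}$;
	\item for $1 \le i < k$, the edges $a_ih_{i+1}$ and $c_ih_{i+1}$;
	\item a triangle $T = t_1t_2t_3$ and the edges $a_kt_1$, $b_kt_2$, and $c_kt_3$.
\end{itemize}
The edges $a_ih_{i+1}$ and the three edges of $T$ are positive. All other edges are negative.
We call $H_k$ a {\em link}, and $h_0$ and $h_1$ its {\em ends}.

The link plays the role of the quasi-edges used in the lower bounds for Havel's problem (see~\cite{AksMel80}).
Its nested $4$-cycles resemble those in the graphs of Thomas and Walls~\cite{ThoWal04},
and paths attached alternately to two vertices are also the building blocks in~\cite{DvoPos21}.
The difference is in the number of triangles.
By Theorem~\ref{thm:lls}, a planar graph needs at least two triangles to forbid equal colors on two non-adjacent vertices in an ordinary $3$-coloring.
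The link needs just one, and that triangle can be moved arbitrarily far from the ends.

\begin{lemma}
	\label{lem:link}
	The link $H_k$ has the following properties.
	\begin{itemize}
		\item[$(a)$] It has a plane embedding with both ends on the outer face.
		Its ends are non-adjacent, $h_0$ has degree $1$, $h_1$ has degree $3$, and all degrees are at most $5$.
		\item[$(b)$] Its only triangle is $T$, and $T$ is at distance at least $k$ from both ends.
		\item[$(c)$] No transversal contains both ends.
		\item[$(d)$] For every proper subset $X$ of $\set{h_0,h_1}$, there is a near-bipartition $(I,F)$ of $H_k$
		with $I \cap \set{h_0,h_1} = X$ such that no path in $H_k[F]$ joins the two ends.
	\end{itemize}
\end{lemma}

\begin{proof}
	$(a)$ We draw $H_k$ in $k$ steps, starting with the isolated vertices $h_0$ and $h_1$.
	Before step $i$, the vertices $h_{i-1}$ and $h_i$ lie on a common face.
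	In this face, draw the cycle $h_ia_ib_ic_i$ with empty interior, and join $b_i$ to $h_{i-1}$.
	If $i<k$, place $h_{i+1}$ inside the cycle and join it to $a_i$ and $c_i$;
	the face $h_ia_ih_{i+1}c_i$ is used in the next step.
	If $i = k$, place $T$ and its three attaching edges inside the cycle.
	Both ends stay on the outer face.
	The neighbors of $h_i$ are those of the vertices $a_{i-1},c_{i-1},a_i,c_i,b_{i+1}$ that exist,
	and the remaining vertices have degree at most $4$.

	$(b)$ The neighborhood of each $h_i$ is independent, and $T$ is clearly the only triangle avoiding all $h_i$.
	Assign level $i$ to $h_i,a_i,b_i,c_i$, and level $k+1$ to the vertices of $T$.
	The levels of adjacent vertices differ by at most $1$, which gives the bound on the distance.

	$(c)$ Let $I$ be a transversal with $h_{i-1},h_i \in I$.
	Then $a_i,b_i,c_i \notin I$ by independence.
	If $i<k$, then $a_ib_ic_ih_{i+1}$ is an essential cycle, and so $h_{i+1} \in I$.
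	Hence, if $h_0,h_1 \in I$, then all $h_i$ are in $I$, and $a_k,b_k,c_k \notin I$.
	At least two vertices of $T$ are outside $I$, and therefore $I$ misses one of the cycles
	$$
		a_kb_kt_2t_1, \qquad b_kc_kt_3t_2, \qquad a_kb_kc_kt_3t_1\,.
	$$
	Each of them has exactly one positive edge, a contradiction.

	$(d)$ If $h_1 \notin X$, take $I = X \cup \set{t_2} \cup \set{a_i,c_i : 1 \le i \le k}$.
	The edges of $H_k - I$ are among $t_1t_3$ and the edges $h_{i-1}b_i$, so they form a matching.
	If $X = \set{h_1}$, take $I = \set{h_1,b_1,t_2} \cup \set{a_i,c_i : 2 \le i \le k}$.
	The edges of $H_k - I$ are then $t_1t_3$, $h_2a_1$, $h_2c_1$, and $h_{i-1}b_i$ for $3 \le i \le k$, so they form a forest.
	In both cases, $I$ is independent and $H_k - I$ has no path between the ends.
\end{proof}

To {\em link $u$ to $v$} means to add a new copy of $H_k$ and identify $h_0$ with $u$ and $h_1$ with $v$.
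By Lemma~\ref{lem:link}, this preserves planarity whenever $u$ and $v$ lie on a common face, and it creates exactly one triangle.
The triangles of two distinct links are at distance at least $2k$.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:np}, \ref{thm:precolor}, and~\ref{thm:lists}}

Throughout this section, $k = \max\set{d,2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Start with a $4$-cycle $v_1v_2v_3v_4$.
	Inside it, add two vertices $w_2$ and $w_4$ adjacent to both $v_1$ and $v_3$.
	Outside it, add two vertices $w_1$ and $w_3$ adjacent to both $v_2$ and $v_4$.
	We draw this bipartite graph $B$ so that $v_{i-1}v_iv_{i+1}w_i$ is a face for every $i$ (indices are modulo $4$).
	The edges $v_1v_2$, $v_1w_2$, and $w_1v_2$ are positive, and the other edges of $B$ are negative.
	Let $(G,\sigma)$ be obtained from $B$ by linking $v_i$ to $w_i$ for each $i \in \set{1,2,3,4}$.

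	The graph $G$ is planar and has exactly four triangles, pairwise at distance at least $2k$.
	Each $v_i$ has degree $4+1$ and each $w_i$ has degree $2+3$, so the maximum degree is $5$.

	Suppose that $(G,\sigma)$ has a transversal $I$.
	By Lemma~\ref{lem:link}$(c)$, for every $i$ we can choose $u_i \in \set{v_i,w_i} \setminus I$.
	We consider two cases.

	\medskip \noindent
	{\bf Case 1:} \textit{Neither $v_1$ nor $v_3$ is in $I$.} \quad
	Then $I$ misses the cycle $v_1u_2v_3u_4$, whose only positive edge is $v_1u_2$.

	\medskip \noindent
	{\bf Case 2:} \textit{At least one of $v_1$ and $v_3$ is in $I$.} \quad
	Then $v_2,v_4 \notin I$, and $I$ misses the cycle $u_1v_2u_3v_4$, whose only positive edge is $u_1v_2$.

	\medskip
	In both cases, $I$ misses an essential cycle.
	Hence there is no transversal, and the theorem follows from Lemma~\ref{lem:trans}.
\end{proof}

For the next two proofs, we need to keep a given vertex $z$ out of all transversals.
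To {\em block} $z$, add a new $4$-cycle $pqp'q'$ with exactly one positive edge,
join $z$ to $p$ and $p'$ by negative edges, and link $z$ to $q$ and to $q'$.
The five vertices induce $K_{2,3}$, in which $z$ shares one face with $q$ and another with $q'$.
The added graph is thus planar and meets the old one only in $z$, so blocking preserves planarity.

If a transversal contained $z$, it would avoid $p$ and $p'$, and hence it would contain $q$ or $q'$.
This contradicts Lemma~\ref{lem:link}$(c)$. So a blocked vertex belongs to no transversal.

The following reduction is in the spirit of the conditional hardness result of Dross, Montassier, and Pinlou~\cite{DroMonPin17}.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
	Both problems are in NP.
	We reduce from satisfiability of formulas with at most three literals per clause and with a planar variable--clause incidence graph,
	which is NP-complete~\cite{Lic82}.
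	We may assume that every variable occurs at most three times.
	Indeed, a variable with more occurrences can be replaced by one new variable per occurrence,
	joined by a cycle of implications in the order given by the embedding.
	With at most three occurrences, the positive ones are consecutive around the variable, and so are the negative ones.

	Replace every vertex of the incidence graph by a $4$-cycle with exactly one positive edge.
	In the cycle of a variable $x$, name two vertices $\ell_x$ and $\ell_{\bar{x}}$.
	In the cycle of a clause, choose a distinct {\em occurrence vertex} for each of its literals, respecting the cyclic order of the edges.
	Block all the other vertices of these cycles.
	Finally, for each occurrence of a literal $y$, link $\ell_y$ to the corresponding occurrence vertex.
	The resulting signed graph $(G,\sigma)$ is planar and is constructed in polynomial time.
	All its triangles lie in distinct links, so they are pairwise at distance at least $2k$.

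	Suppose that $(G,\sigma)$ is $3$-colorable, and let $I$ be a transversal.
	For each variable $x$, the set $I$ contains $\ell_x$ or $\ell_{\bar{x}}$, since the other two vertices of the cycle are blocked.
	Thus, there is an assignment in which every literal $y$ with $\ell_y \notin I$ is true.
	Similarly, $I$ contains an occurrence vertex of each clause.
	By Lemma~\ref{lem:link}$(c)$, its literal $y$ satisfies $\ell_y \notin I$, and so the formula is satisfied.

	Conversely, take a satisfying assignment.
	Put in $I$ the vertices $\ell_y$ of all false literals, one occurrence vertex of a true literal from each clause,
	and the vertices $p$ and $p'$ added for each blocked vertex.
	In the graph without the links, $I$ is independent and meets every cycle.
	No link has both ends in $I$, so we can extend $I$ to each link by Lemma~\ref{lem:link}$(d)$.
	A cycle of $G - I$ can neither lie within a link nor pass through one from end to end.
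	Hence $G$ is near-bipartite.

	As near-bipartite graphs are $3$-colorable with every signature, both properties are equivalent to satisfiability of the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precolor}]
	For $(a)$, take a $4$-cycle and link two of its opposite vertices through its interior.
	The outer face has the required properties by Lemma~\ref{lem:link}.

	For $(b)$, take a single vertex $z$ and block it.
	In each of the two links, delete the vertices of $T$ and attach a new pendant vertex to $h_k$.
	The graph is now triangle-free, and $z$ and the two pendant vertices are pairwise at distance at least $k$.
	A transversal containing $z$ contains both ends of one of the two modified links.
	By the induction in the proof of Lemma~\ref{lem:link}$(c)$, it contains the vertex $h_k$ of that link, and so it avoids the adjacent pendant vertex.
	Lemma~\ref{lem:trans} completes the proof.
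\end{proof}

For lists, we move the triangle away through nested $5$-cycles instead.
Below, a {\em list} is always a $3$-element subset of $\set{1,2,3,4}$.

\begin{lemma}
	\label{lem:spiral}
	Let $\varphi$ be a proper coloring of a $5$-cycle $C$ with colors from $\set{1,2,3,4}$.
	There is a plane graph with outer cycle $C$ and exactly one triangle, at distance at least $k$ from $C$,
	and there are lists for its inner vertices, such that $\varphi$ does not extend to a coloring from these lists.
\end{lemma}

\begin{proof}
	Some two non-adjacent vertices of $C$ have distinct colors, so we can write $C = z_1z_2z_3z_4z_5$ with $\varphi(z_2) \ne \varphi(z_5)$.
	Suppose that, for some $n \ge 5$, we have a triangle-free plane graph with an inner face $Z_n = z_{n-4}z_{n-3}z_{n-2}z_{n-1}z_n$
	such that $\varphi(z_{n-3}) \ne \varphi(z_n)$.
	Add a vertex $z_{n+1}$ in this face, adjacent to $z_{n-3}$ and $z_n$.
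	These two vertices are non-adjacent, so no triangle is created.
	Choose
	$$
		\varphi(z_{n+1}) \in \set{1,2,3,4} \setminus \set{\varphi(z_{n-3}),\varphi(z_{n-2}),\varphi(z_n)}
	$$
	and give $z_{n+1}$ the list $\set{\varphi(z_{n-3}),\varphi(z_n),\varphi(z_{n+1})}$.
	The new face $Z_{n+1}$ satisfies the same assumption.
	We continue until $n = 4k+9$.
	The indices of adjacent vertices differ by at most $4$, so $Z_n$ is then at distance at least $k$ from $C$.
	By induction, an extension of the coloring of $C$ must give every $z_i$ the color $\varphi(z_i)$.

	Every color appears at most twice on $Z_n$, and so some vertex $z$ of $Z_n$ has a color appearing only once.
	Add a vertex in the face $Z_n$, adjacent to $z$ and to both ends of the edge opposite to $z$.
	This creates exactly one triangle.
	The three neighbors of the new vertex have distinct colors, and we take these colors as its list.
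\end{proof}

As in the constructions of~\cite{Voi95}, we now use a separate subgraph for each coloring of two fixed vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
	For distinct colors $\alpha$ and $\beta$, we define a plane graph $A(u,v;\alpha,\beta)$ with two non-adjacent vertices $u$ and $v$ on the outer face.
	Choose a third color $\gamma$.
	Take a $4$-cycle $upvq$, draw a path $pstq$ inside it, and give the list $\set{\alpha,\beta,\gamma}$ to $p$, $q$, $s$, and $t$.
	If $u$ and $v$ are colored $\alpha$ and $\beta$, then $p$ and $q$ are colored $\gamma$,
	and the pair $(s,t)$ is colored $(\alpha,\beta)$ or $(\beta,\alpha)$.
	Using Lemma~\ref{lem:spiral}, fill the face $upstq$ so as to exclude the first possibility, and the face $vpstq$ so as to exclude the second.
	The resulting graph has two triangles, and it has no list coloring in which $u$ and $v$ receive $\alpha$ and $\beta$, respectively.

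	Take two vertices $x$ and $y$ with the list $\set{1,2,3}$.
	For each of the six ordered pairs of distinct colors $\alpha,\beta \in \set{1,2,3}$, add a copy of $A(x,y;\alpha,\beta)$.
	For each $\alpha \in \set{1,2,3}$, add a path $xefy$ whose two new vertices have the list $\set{1,2,3}$,
	choose $\beta \in \set{1,2,3} \setminus \set{\alpha}$,
	and draw $A(e,y;\beta,\alpha)$ and $A(f,x;\beta,\alpha)$ on opposite sides of the path.
	If $x$ and $y$ are both colored $\alpha$, then $e$ or $f$ is colored $\beta$, which is impossible.

	Thus, all nine colorings of $x$ and $y$ are excluded.
	The nine parts can be drawn side by side between $x$ and $y$, so the graph is planar.
	It has $24$ triangles, one in each filled $5$-face, and each of them is at distance at least $k$ from the boundary of that face.
\end{proof}

\section{Conclusion}
	\label{sec:conclude}

The proof that the graph of Theorem~\ref{thm:main} is not near-bipartite uses only one coloring property of the link:
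its ends are never both in $I$.
Call a triangle-free plane graph with two non-adjacent vertices $h_0$ and $h_1$ on its outer face a {\em free link}
if no near-bipartition has both of them in $I$.
Using it in place of $H_k$, we see that a single free link would refute Conjecture~\ref{conj:nb}.
This makes the conjecture imply its own precoloring version.

Let $G$ be a plane graph whose outer face is bounded by a cycle $C$.
A near-bipartition of $C$ {\em extends strongly} if it is the restriction of a near-bipartition $(I,F)$ of $G$
such that every path of $G[F]$ with both ends on $C$ is contained in $C$.

\begin{theorem}
	\label{thm:equiv}
	The following statements are equivalent.
	\begin{itemize}
		\item[$(a)$] Every triangle-free planar graph is near-bipartite.
		\item[$(b)$] Every planar graph with at most one triangle is near-bipartite.
		\item[$(c)$] In every triangle-free plane graph with outer cycle $C$ of length at most $5$, every near-bipartition of $C$ extends strongly.
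	\end{itemize}
\end{theorem}

\begin{proof}
	Clearly, $(b)$ implies $(a)$.

	Assume $(c)$, and let $G$ be a plane graph with at most one triangle.
	Adding a new component if needed, we may assume that $G$ has a triangle $xyz$.
	Let $G_1$ and $G_2$ be the subgraphs drawn on the two sides of this triangle, each including the triangle.
	In each $G_i$, subdivide the edge $yz$ once, and apply $(c)$ to the resulting $4$-cycle with $x$ as its only vertex in $I$.
	After suppressing the new vertex, we have near-bipartitions of $G_1$ and $G_2$ whose forests intersect exactly in the edge $yz$.
	Their union is a near-bipartition of $G$, and so $(b)$ holds.

	It remains to construct a free link from a counterexample $K$ to $(c)$.
	Let $C$ be its outer cycle, and let $(I_0,F_0)$ be a near-bipartition of $C$ that does not extend strongly.
	Note that $|I_0| \in \set{1,2}$.

	Suppose that $I_0 = \set{x,y}$.
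	Add a vertex $y'$ in the outer face, adjacent to the two neighbors of $y$ on $C$,
	so that the new outer cycle $C'$ is obtained from $C$ by replacing $y$ with $y'$.
	No triangle is created.
	Consider a near-bipartition $(I,F)$ of the new graph with $I \cap V(C') = \set{x}$.
	The $4$-cycle through $y$ and $y'$ forces $y \in I$.
	Moreover, $C' - x$ is a path in the forest, so it contains every path of the forest with both ends in $F_0$.
	Hence $(I,F)$ restricts to a strong extension of $(I_0,F_0)$, which is impossible.
	So the new graph is also a counterexample, and we may assume that $I_0 = \set{x}$.

	Now $C - x$ is a path, and so every extension is strong.
	Writing $C = xr_1\dots r_j$, we conclude that $K$ has no near-bipartition with $x \in I$ and $r_1,\dots,r_j \in F$.

	\medskip \noindent
	{\bf Case 1:} \textit{$j = 3$.} \quad
	Let $h_1 = x$, and add a vertex $h_0$ in the outer face, adjacent to $r_2$.
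	If $h_0,h_1 \in I$, then $r_1,r_2,r_3 \in F$. So we have a free link.

	\medskip \noindent
	{\bf Case 2:} \textit{$j = 4$.} \quad
	Take a $4$-cycle $pqp'q'$, and attach pendant vertices $h_0$ to $p$ and $h_1$ to $p'$ in its exterior.
	Next to the path $h_0pqp'h_1$, draw a copy of $K$ with $x$ identified with $h_0$, and add the edges $r_3q$ and $r_2h_1$,
	so that the path $h_0r_1r_2h_1$ lies on the outer face.
	Do the same on the other side, with a second copy of $K$ and with $q'$ in place of $q$.
	No edge outside the two copies lies in a triangle, so the graph is triangle-free.
	If $h_0,h_1 \in I$, then $p,p' \in F$, and so one of $q$ and $q'$ is in $I$.
	In the corresponding copy of $K$, each of $r_1,\dots,r_4$ has a neighbor in $I$ and thus lies in $F$, which is impossible.
	Again, we have a free link.

	\medskip
	Therefore $(a)$ implies $(c)$.
\end{proof}

Theorem~\ref{thm:precolor}$(a)$ shows that statements $(b)$ and $(c)$ cannot be combined, in contrast with Theorem~\ref{thm:lls}.
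We do not know whether the number of triangles in Theorem~\ref{thm:main} is the smallest possible.
A positive answer to the next question would show that it is, and would also prove Conjecture~\ref{conj:nb}.

\begin{problem}
	Is every planar graph with at most three triangles near-bipartite?
\end{problem}

Every connected graph of maximum degree at most $3$, other than $K_4$, is near-bipartite~\cite{CatLai95}.
Hence, only one value of the maximum degree is left undecided by Theorem~\ref{thm:main}.

\begin{problem}
	Is every planar graph of maximum degree $4$ with sufficiently distant triangles near-bipartite?
\end{problem}

Finally, a near-bipartite graph is colorable from any lists of size $3$ that all contain one common color.
Our constructions do not decide Havel's problem for this weaker property.

\begin{problem}
	Is every planar graph with sufficiently distant triangles colorable from all assignments of lists of size $3$ with a common color?
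\end{problem}

\end{document}
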